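\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rmk}[lemma]{Remark}

\begin{document}

\title[A short proof of the fragility of periodic tori]{A short proof of the fragility of periodic tori\\ for families of symplectic twist maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a positive real-analytic symplectic twist map of $\T^d\times\R^d$ be deformed by adding $\eps G$ to its generating function, where $G$ is a non-constant real-analytic potential. We give a short, self-contained proof that only finitely many values of $\eps$ admit a Lagrangian periodic torus of a given rotation vector. This contains the main theorem of Arnaud, Massetti and Sorrentino, without their assumptions of strong positivity, bounded rate and entire extension. The proof follows finite action-minimizing sequences instead of tori, and so needs no a priori estimate on invariant graphs. We also recover their rigidity theorem for completely integrable maps.
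\end{abstract}

\maketitle

\section{Introduction and main results}

The phase space of a completely integrable twist map is foliated by invariant tori. Under a small perturbation the Diophantine ones survive, by KAM theory, while those filled with periodic orbits are expected to break. Arnaud, Massetti and Sorrentino \cite{AMS} gave this expectation a precise, non-perturbative form in every dimension. For analytic deformations by a potential, they proved that a Lagrangian periodic torus of given rotation vector exists either for all parameters or only for isolated ones, and for only finitely many under further assumptions. From this they derived a rigidity theorem for integrable maps.

For $d=1$, a precursor is due to Massetti and Sorrentino \cite{MS}, who credit the continuation argument to unpublished notes of Arnaud. Fierobe and Sorrentino \cite{FS} later proved the dichotomy for general analytic families, with applications to billiards. They too work with $d=1$, where every graph is Lagrangian and Birkhoff's Lipschitz estimate is available.

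The purpose of this article is to give an elementary proof of both theorems of \cite{AMS}, in every dimension. Apart from calculus, the proof of the first uses only the real-analytic implicit function theorem and the identity theorem in one real variable.

\subsection{Setting and definitions}

Let $d\geq1$ and $\T^d:=\R^d/\Z^d$.

\begin{defn}[Symplectic twist maps]
A $C^1$ diffeomorphism $f$ of $\T^d\times\R^d$ is a \emph{symplectic twist map} if it has a lift $F(q,p)=(Q,P)$ such that:
\begin{enumerate}
\item $F(q+k,p)=F(q,p)+(k,0)$ for all $k\in\Z^d$;
\item $(q,p)\mapsto(q,Q)$ is a diffeomorphism of $\R^d\times\R^d$;
\item $P\,dQ-p\,dq=dS(q,Q)$ for a \emph{generating function} $S$ satisfying $S(q+k,Q+k)=S(q,Q)$ for all $k\in\Z^d$.
\end{enumerate}
It is \emph{positive} if, for some $\alpha>0$,
\[
\partial_1\partial_2S(q,Q)(v,v)\leq-\alpha\|v\|^2\qquad\forall\,q,Q,v\in\R^d .
\]
\end{defn}

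By (2) and (3), $S$ is $C^2$, and it is real-analytic if $f$ is. Given $G\in C^2(\T^d)$, the \emph{deformation of $f$ by $G$} is the family with lifts
\[
F_\eps(q,p):=F(q,p+\eps\nabla G(q)),\qquad \eps\in\R .
\]
Every continuous family of lifts has this form, with $F=F_0$. Setting $S_\eps(q,Q):=S(q,Q)+\eps G(q)$, we have
\begin{equation}\label{gen}
F_\eps(q,p)=(Q,P)\quad\Longleftrightarrow\quad p=-\partial_1S_\eps(q,Q),\quad P=\partial_2S_\eps(q,Q).
\end{equation}

\begin{defn}[Periodic graphs]
Let $(m,n)\in\Z^d\times\N^*$ and let $\gamma:\R^d\to\R^d$ be Lipschitz and $\Z^d$-periodic. The graph of $\gamma$ is \emph{Lagrangian} if $\gamma\cdot dq$ has zero integral along every loop in $\R^d$, that is, if $\gamma=\nabla u$ for some $u\in C^1(\R^d)$. It is \emph{$(m,n)$-periodic} for $F_\eps$ if
\[
F_\eps^n(q,\gamma(q))=(q+m,\gamma(q))\qquad\forall\,q\in\R^d .
\]
We write
\[
\cI_{m,n}:=\{\eps\in\R:\ F_\eps\text{ has a Lipschitz Lagrangian $(m,n)$-periodic graph}\}.
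\]
\end{defn}

\subsection{Main results}

\subsubsection{Fragility of periodic tori}

\begin{thm}\label{thm1}
Let $f$ be a positive real-analytic symplectic twist map, and let $G:\T^d\to\R$ be real-analytic and non-constant. Then $\cI_{m,n}$ is finite for every $(m,n)\in\Z^d\times\N^*$.
\end{thm}

\begin{rmk}
In \cite[Theorem 1]{AMS} it is assumed, among other things, that $F$ and $G$ extend holomorphically to $\C^{2d}$ and $\C^d$, and that $f$ is positive with $\partial_1\partial_2S(v,v)\geq-\beta\|v\|^2$ for some $\beta$ (\emph{strong positivity}). Part I of that theorem says that $\cI_{m,n}$ is $\R$ or consists of isolated points. Part II says that it is finite if, moreover, $G$ is non-constant and $\partial_1^2S$, $\partial_2^2S$ are bounded (\emph{bounded rate}). Theorem \ref{thm1} implies both parts, since for constant $G$ we have $F_\eps=F$, and $\cI_{m,n}$ is empty or $\R$.
\end{rmk}

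\subsubsection{Rigidity of integrable maps}

The map $f$ is \emph{completely integrable} if $F(q,p)=(q+\nabla\ell(p),p)$, where $\nabla\ell$ is a diffeomorphism of $\R^d$. Then $S(q,Q)=h(Q-q)$ with $\nabla h=(\nabla\ell)^{-1}$. The following statement contains \cite[Theorem 2]{AMS}.

\begin{thm}\label{thm2}
Let $f$ be a positive, real-analytic, completely integrable symplectic twist map, and let $G\in C^2(\T^d)$. Let $v_1,\dots,v_d$ be a basis of $\Q^d$ and let $I_1,\dots,I_d\subset\R$ be non-empty open intervals. Assume that $0$ is an accumulation point of $\cI_{m,n}$ whenever $\frac mn$, written in lowest terms, belongs to $\bigcup_jI_jv_j$. Then $G$ is constant.
\end{thm}

\subsubsection{Comparison with the original proof}

We keep from \cite{MS,AMS} the plan of continuing a torus in $\eps$ by the identity theorem, and the Fourier reduction of Theorem \ref{thm2} to Theorem \ref{thm1}. The simplification comes from three changes.

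\begin{itemize}
\item \emph{No limit of graphs is taken.} In \cite{AMS}, closedness of $\cI_{m,n}$ rests on the invariance and regularity of periodic graphs, on a Lipschitz estimate obtained from Green bundles and an isotopy of twist maps, and on the Arzel\`a--Ascoli theorem. We pass to the limit only in a minimizing sequence of $2n+1$ points. The first half of the limit is automatically a unique, non-degenerate minimizer, and this is all that the continuation needs.

\item \emph{Everything happens on one real interval.} The minimizers define a single candidate graph for each nearby $\eps$, and it is Lagrangian exactly when its Jacobian is symmetric. This replaces the complex manifold of radially transformed points and the spectral criterion for Lagrangian graphs in \cite[\S\S2.3, 3]{AMS}.

\item \emph{Large parameters are excluded by comparing two actions.} We compare the least action from a maximum point of $\eps G$ with that from a minimum point. This replaces the second-order inequality of \cite[Appendix A]{AMS} and removes the bounded rate assumption.
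\end{itemize}

Lemmas \ref{graph} and \ref{jacobi} below are known, and we prove them in full. The first follows the argument of \cite[\S2.1]{AMS}, where the minimality of orbits on Lagrangian graphs is traced to Herman; see \cite[Appendix 2]{MMS} and \cite[Theorem 35.2]{Gole}. The second is the discrete form of the classical fact that a minimizer has no interior cut or conjugate points; see for instance \cite{BM}. Lemma \ref{bound} is in the spirit of the anti-integrable limit \cite{AA}. Minimizers with fixed endpoints were used by Arcostanzo \cite{Arc} to construct periodic Lagrangian graphs for maps without conjugate points.

\section{Some properties of minimizers and periodic graphs}\label{sec2}

In this section $f$ is positive, $G\in C^2(\T^d)$ and $(m,n)$ is fixed. Analyticity is not needed.

\subsection{Action-minimizing sequences}

The \emph{action} of $x=(x_0,\dots,x_k)\in(\R^d)^{k+1}$ is
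\[
\cA_\eps(x):=\sum_{j=0}^{k-1}S_\eps(x_j,x_{j+1}).
\]
We call $x$ an \emph{$\eps$-minimizer} if it has the least action among all sequences with the same length and endpoints. Every segment of a minimizer is then a minimizer. By \eqref{gen}, $x$ is a critical point of the action with fixed endpoints if and only if it is the projection of an orbit segment of $F_\eps$, and any two consecutive terms of $x$ determine that orbit.

Positivity gives a constant $C$ such that
\begin{equation}\label{growth}
S(q,q+v)\geq\tfrac\alpha4\|v\|^2-C\qquad\forall\,q,v\in\R^d .
\end{equation}
Indeed, $S$ and $\partial_2S$ are bounded on the diagonal, by periodicity, and
\begin{align*}
S(q,q+v)={}&S(q,q)+\int_0^1\partial_2S(q+tv,q+tv)\cdot v\,dt\\
&-\int_0^1\!\!\int_0^t\partial_1\partial_2S(q+sv,q+tv)(v,v)\,ds\,dt .
\end{align*}
Hence minimizers exist for all lengths and endpoints, and we can define
\[
M_\eps(q):=\min\{\cA_\eps(x_0,\dots,x_n):\ x_0=q,\ x_n=q+m\}.
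\]
We also obtain the following compactness property.

\begin{itemize}
\item[(C)] \emph{If $\eps_i\to\eps$ and the $x^i$ are $\eps_i$-minimizers of a fixed length with bounded endpoints, then a subsequence of $(x^i)$ converges to an $\eps$-minimizer.}
\end{itemize}

To see this, note that $\cA_{\eps_i}(x^i)\leq\cA_{\eps_i}(x^i_0,y,x^i_k)$ for every fixed $y\in(\R^d)^{k-1}$. By \eqref{growth} this inequality bounds $x^i$, and it passes to the limit.

\begin{lemma}\label{jacobi}
Let $x=(x_0,\dots,x_{2n})$ be an $\eps$-minimizer. Then $(x_0,\dots,x_n)$ is the only $\eps$-minimizer with its length and endpoints, and the Hessian of its action with respect to $(x_1,\dots,x_{n-1})$ is positive definite.
\end{lemma}

\begin{proof}
Let $(y_0,\dots,y_n)$ be an $\eps$-minimizer from $x_0$ to $x_n$. Then the sequence $(y_0,\dots,y_n,x_{n+1},\dots,x_{2n})$ has the same action as $x$, so it is a minimizer. It shares two consecutive terms with $x$, so it equals $x$.

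Let $H$ be the Hessian of $\cA_\eps$ at $x$ with respect to $(x_1,\dots,x_{2n-1})$. It is positive semidefinite and block tridiagonal. The blocks $H_{j+1,j}$ are mixed second derivatives of $S$, hence invertible. Suppose that the Hessian in the statement is not definite. Then $\langle H\xi,\xi\rangle=0$ for some $\xi\neq0$ with $\xi_j=0$ for all $j\geq n$, and semidefiniteness gives $H\xi=0$. If $j$ is the largest index with $\xi_j\neq0$, then row $j+1$ of this equation reads $H_{j+1,j}\,\xi_j=0$, a contradiction.
\end{proof}

\subsection{The action on a Lagrangian periodic graph}

\begin{lemma}\label{graph}
Let the graph of $\gamma$ be Lipschitz, Lagrangian and $(m,n)$-periodic for $F_\eps$. Let $x(q)=(x_0,\dots,x_{2n})$ be the projection of the orbit segment starting at $(q,\gamma(q))$. Then $x(q)$ is an $\eps$-minimizer for every $q$, and $M_\eps$ is constant.
\end{lemma}

\begin{proof}
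Write $\gamma=\nabla u$. Since $\gamma$ is periodic, $u$ is Lipschitz and $u(q+k)-u(q)$ is independent of $q$ for each $k\in\Z^d$. The $C^1$ function
\[
E(y_0,\dots,y_{2n}):=u(y_0)+\cA_\eps(y_0,\dots,y_{2n})-u(y_{2n})
\]
is therefore unchanged when all the $y_j$ are translated by the same integer vector. By \eqref{growth} it tends to $+\infty$ with $\max_j\|y_{j+1}-y_j\|$. So it attains its minimum.

By \eqref{gen}, the critical points of $E$ are the projections of the orbit segments that start and end on the graph. As the graph is $(m,n)$-periodic, these are exactly the sequences $x(q)$. The map $q\mapsto x(q)$ is locally Lipschitz and takes values in the critical set, so $q\mapsto E(x(q))$ has zero derivative everywhere and is constant. Thus every $x(q)$ minimizes $E$, and in particular it is an $\eps$-minimizer. Finally, its second half is the translate by $m$ of its first half, so
\[
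2M_\eps(q)=\cA_\eps(x(q))=\min E+u(q+2m)-u(q),
\]
which does not depend on $q$.
\end{proof}

\begin{lemma}\label{bound}
If $G$ is not constant, then $\cI_{m,n}$ is bounded.
\end{lemma}

\begin{proof}
Let $\eps\in\cI_{m,n}$, and let $\eps G$ attain its minimum at $a$ and its maximum at $b$. Bounding the action term by term, and then testing with $(a,\dots,a,a+m)$, we get
\begin{align*}
M_\eps(b)&\geq n\inf S+\eps G(b)+(n-1)\,\eps G(a),\\
M_\eps(a)&\leq(n-1)S(a,a)+S(a,a+m)+n\,\eps G(a).
\end{align*}
The left-hand sides are equal by Lemma \ref{graph}. Hence
\[
|\eps|\,(\max G-\min G)\leq(n-1)\max_qS(q,q)+\max_qS(q,q+m)-n\inf S,
\]
and the right-hand side is finite by periodicity and \eqref{growth}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

Suppose that $\cI_{m,n}$ is infinite. By Lemma \ref{bound} it has a largest accumulation point $\eps_*$. We show that $\cI_{m,n}$ contains an open interval around $\eps_*$, which is a contradiction.

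\medskip
\noindent{\sc Step 1} (\emph{The minimizers at $\eps_*$}).
Fix $q\in\R^d$ and take $\eps_i\in\cI_{m,n}$ with $\eps_i\to\eps_*$. For each $i$, Lemma \ref{graph} gives an $\eps_i$-minimizer $(x_0,\dots,x_{2n})$ with
\[
x_0=q,\qquad x_n=q+m,\qquad x_{2n}=q+2m .
\]
By (C) there is an $\eps_*$-minimizer with the same three terms. By Lemma \ref{jacobi}, the function $y\mapsto\cA_{\eps_*}(q,y,q+m)$ on $(\R^d)^{n-1}$ has a unique minimum point, and this point is non-degenerate.

\medskip
\noindent{\sc Step 2} (\emph{The minimizers near $\eps_*$}).
We claim that there is an open interval $J\ni\eps_*$ such that, for $(\eps,q)\in J\times\R^d$, the $\eps$-minimizer $(x_0,\dots,x_n)$ from $q$ to $q+m$ is unique and depends analytically on $(\eps,q)$. For $n=1$ there is nothing to prove.

For $n\geq2$, fix $q_*$ and let $y_*$ be the minimum point that Step 1 gives for $q_*$. The analytic implicit function theorem provides open neighbourhoods $U$ of $(\eps_*,q_*)$ and $V$ of $y_*$ such that, for $(\eps,q)\in U$, the function $y\mapsto\cA_\eps(q,y,q+m)$ has exactly one critical point in $V$, and this point is analytic in $(\eps,q)$. If $U$ is small enough, all minimum points of this function lie in $V$; otherwise (C) would produce a minimum point outside $V$ at $(\eps_*,q_*)$. So on $U$ the minimizer is unique and analytic. Finitely many such sets $U$ cover $\{\eps_*\}\times[0,1]^d$, and the claim follows by invariance under integer translations.

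\medskip
\noindent{\sc Step 3} (\emph{Identity theorem}).
For $(\eps,q)\in J\times\R^d$, consider the initial and final momenta of the minimizer of Step 2:
\[
\gamma_\eps(q):=-\partial_1S_\eps(x_0,x_1),\qquad\gamma^+_\eps(q):=\partial_2S_\eps(x_{n-1},x_n).
\]
Both are analytic in $(\eps,q)$ and, by uniqueness, $\Z^d$-periodic in $q$. By \eqref{gen},
\[
F^n_\eps(q,\gamma_\eps(q))=(q+m,\gamma_\eps^+(q)).
\]
A parameter $\eps\in J$ belongs to $\cI_{m,n}$ if and only if
\begin{equation}\label{crit}
\gamma^+_\eps(q)=\gamma_\eps(q)\quad\text{and}\quad D\gamma_\eps(q)=D\gamma_\eps(q)^{T}\qquad\forall\,q\in\R^d .
\end{equation}
Indeed, $\gamma_\eps$ is smooth and periodic, hence Lipschitz, and \eqref{crit} says exactly that its graph is $(m,n)$-periodic and Lagrangian. Conversely, the orbits starting on any Lipschitz Lagrangian $(m,n)$-periodic graph are minimizing by Lemma \ref{graph}. By the uniqueness in Step 2, such a graph must be that of $\gamma_\eps$.

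For each fixed $q$, the two equations in \eqref{crit} are analytic in $\eps\in J$. They hold on $\cI_{m,n}\cap J$, which accumulates at $\eps_*\in J$, so they hold on all of $J$. Thus $J\subset\cI_{m,n}$, contradicting the choice of $\eps_*$. \qed

\begin{rmk}
Steps 1--3 do not use that $S_\eps$ is affine in $\eps$. Let $S_\eps$ generate positive twist maps for $\eps$ in an open interval $\Lambda$, with $\alpha$ locally uniform in $\eps$, and let it be jointly analytic in $(\eps,q,Q)$. The same steps show that every accumulation point of $\cI_{m,n}$ in $\Lambda$ is an interior point of $\cI_{m,n}$. The set of these points is thus open and closed in $\Lambda$, so $\cI_{m,n}$ is either $\Lambda$ or discrete. For such families, this extends the dichotomy of \cite{FS} to every dimension.
\end{rmk}

\section{Proof of Theorem \ref{thm2}}\label{sec4}

We show that $G$ is a trigonometric polynomial and then apply Theorem \ref{thm1}. Here $S(q,Q)=h(Q-q)$, and $h$ is strictly convex because $f$ is positive. We denote the Fourier coefficients of $G$ by $\widehat G(\nu)$.

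\begin{lemma}\label{fourier}
If $0$ is an accumulation point of $\cI_{m,n}$, then $\widehat G(\nu)=0$ for every $\nu\in\Z^d\setminus\{0\}$ with $\langle\nu,\frac mn\rangle\in\Z$.
\end{lemma}

\begin{proof}
Write $\cA_\eps=\cA_0+\eps W$, where $W(x):=\sum_{j=0}^{n-1}G(x_j)$, and fix $q$. By strict convexity, the only $0$-minimizer from $q$ to $q+m$ in $n$ steps is $\bar x:=(q+j\frac mn)_{0\leq j\leq n}$, and its action is $nh(\frac mn)$.

Take non-zero $\eps_i\in\cI_{m,n}$ tending to $0$, and let $x^i$ be $\eps_i$-minimizers with the same length and endpoints as $\bar x$. Then $x^i\to\bar x$ by (C), and the minimality of $\bar x$ and of $x^i$ gives
\[
\eps_iW(x^i)\leq M_{\eps_i}(q)-nh(\tfrac mn)\leq\eps_iW(\bar x).
\]
Therefore
\[
\sum_{j=0}^{n-1}G\bigl(q+j\tfrac mn\bigr)=\lim_{i\to\infty}\frac{M_{\eps_i}(q)-nh(\frac mn)}{\eps_i}.
\]
The right-hand side is independent of $q$ by Lemma \ref{graph}. When $\langle\nu,\frac mn\rangle\in\Z$, the $\nu$-th Fourier coefficient of the left-hand side is $n\widehat G(\nu)$.
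\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We may assume that the intervals $I_j$ are bounded. Let $\nu\in\Z^d$ satisfy $|\langle\nu,v_j\rangle|>1/|I_j|$ for some $j$. The interval $\langle\nu,v_j\rangle I_j$ has length greater than $1$, so $\langle\nu,\lambda v_j\rangle\in\Z$ for some $\lambda\in I_j$. This $\lambda$ is rational, because $\langle\nu,v_j\rangle$ is a non-zero rational. Lemma \ref{fourier} with $\frac mn=\lambda v_j$ gives $\widehat G(\nu)=0$.

Since the $v_j$ form a basis, only finitely many $\nu\in\Z^d$ satisfy $|\langle\nu,v_j\rangle|\leq1/|I_j|$ for all $j$. So $G$ is a trigonometric polynomial, and in particular real-analytic. By assumption some $\cI_{m,n}$ is infinite, and Theorem \ref{thm1} forces $G$ to be constant.
\end{proof}

\end{document}
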